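\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{array,booktabs}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
  citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\hh}{\mathfrak h}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
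\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}

\title[Stable coherence and integral closure]{One-dimensional stably
coherent domains\\ with prescribed integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Tran, Vo and Nguyen recently found a one-dimensional coherent local domain
with non-Pr\"ufer integral closure. We show that every one-dimensional
normal local non-Pr\"ufer overring of a two-dimensional regular local ring
is the integral closure of a stably coherent domain if the residue field is
countable, and of no coherent domain otherwise. This settles a problem of
Geroldinger, Kim and Loper. We also obtain one-dimensional coherent domains
of every valuative dimension, including domains $R$ for which $R[X]$ is
coherent and $R[X_1,X_2]$ is not.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

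Rings are commutative and unital, and finite sets count as countable.
A ring $R$ is \emph{coherent} if the relations on each finite row over $R$
form a finitely generated module. It is \emph{stably coherent} if
$R[X_1,\ldots,X_m]$ is coherent for all $m\geq0$. For a domain $R$ we write
$R'$ for the integral closure in $\Frac R$, and $\dim_vR$ for the supremum
of the dimensions of the valuation overrings of $R$.

Vasconcelos asked whether
\begin{equation}\label{eq:question}
 R\text{ coherent},\quad\dim R=1\quad\Longrightarrow\quad
 R'\text{ Pr\"ufer};
\end{equation}
see \cite[\S3]{Papick}. This is the last of three conjectures of
Glaz--Vasconcelos \cite{GV}. The other two are
\[
\begin{aligned}
 \mathrm C_1:&\quad R[X]\text{ coherent}\ \Longrightarrow\
   R\text{ stably coherent},\\
 \mathrm C_2:&\quad R\text{ a stably coherent domain}\ \Longrightarrow\
   \text{uppers to zero are finitely generated},
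\end{aligned}
\]
where an \emph{upper to zero} is a nonzero prime of a polynomial ring over
$R$ that meets $R$ in $0$.

All three were disproved in 2026. Tran--Vo--Nguyen \cite{TVN} refuted
\eqref{eq:question} with a ring obtained from an ultraproduct of plane
curves, and Kim \cite{KimG} showed that the nonzero finitely generated
ideals of that ring are divisorial. The ring is an uncountable
$\QQ$-algebra. In \cite{TVN} its integral closure is not computed, and
coherence of its polynomial ring is left open. Kim \cite{KimP} then refuted
$\mathrm C_1$ with a four-dimensional domain and $\mathrm C_2$ with a
two-dimensional one.

Once \eqref{eq:question} fails, one wants to know which normal domains
occur as $R'$. Geroldinger--Kim--Loper \cite[\S6, Problem~6]{GKL} single out
the classical one-dimensional normal non-Pr\"ufer domain
\begin{equation}\label{eq:krull}
 K+Y\,K(X)[Y]_{(Y)}\qquad(K\text{ a field})
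\end{equation}
and ask whether one can prove that it does not occur. This ring is an
overring of $K[Y,XY]_{(Y,XY)}$. We decide the question for all
one-dimensional normal local overrings of all two-dimensional regular local
rings. Only the non-Pr\"ufer ones need attention, because Pr\"ufer domains
are themselves coherent.

\begin{theorem}\label{thm:main}
Let $A$ be a two-dimensional regular local ring, and let $D$ be a
one-dimensional normal local overring of $A$ that is not Pr\"ufer.
The following are equivalent.
\begin{enumerate}
\item $D=R'$ for some coherent domain $R$.
\item $D=R'$ for some one-dimensional stably coherent local domain
      $R\supseteq A$.
\item The residue field of $A$ is countable.
\end{enumerate}
\end{theorem}

In (1), $R$ is not required to contain $A$. Thus \eqref{eq:krull} is the
integral closure of a coherent domain exactly when $K$ is countable.
Every $A$ has an overring as in the theorem, for instance $A+\mm_V$ with
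$V$ the ring of the order valuation. Hence \eqref{eq:question} fails even
for stably coherent domains, in every characteristic, and already with
fraction field $\QQ(x)$ or $\mathbb F_p(x,y)$.

A graded version of the construction reaches every valuative dimension.

\begin{theorem}\label{thm:graded}
Let $K\subsetneq L$ be a countably generated field extension with $K$
algebraically closed in $L$. Put $d=\trdeg_KL\in\{1,2,\ldots,\infty\}$ and
$D=K+YL[Y]_{(Y)}$. Then $D$ is the integral closure of a coherent domain if
and only if $K$ is countable. In that case there is a one-dimensional local
domain $R$ with $R'=D$ and $\dim_vR=d+1$ such that
\begin{enumerate}
\item $R$ and $R[X]$ are coherent;
\item if $d=1$, then $R$ is stably coherent;
\item if $d\geq2$, then $R[X_1,X_2]$ is not coherent;
\item some upper to zero in $R[X]$ is not finitely generated.
\end{enumerate}
\end{theorem}

So $\mathrm C_1$ and $\mathrm C_2$ also fail in dimension one, the least
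dimension possible for a domain.

The rings of Section~\ref{sec:construction} are unions of Gorenstein local
domains. The basic step is
\[
 T\ \subseteq\ T[b_1/a,\ldots,b_r/a],\qquad
 a,b_1,\ldots,b_r\text{ a system of parameters of }T,
\]
followed by localization. Such a step has finite flat dimension, and over
an Artinian ring finite flat dimension means flatness. For a fixed nonunit
$u$, this makes each $R/u^nR$ a union of Artinian subrings over which it is
flat, and coherence follows. The parameters remain free enough to make any
given element of $D$ integral.

Section~\ref{sec:obstruction} proves the converse. If the residue field is
uncountable, some element $c\in R$ behaves like an indeterminate over a
countable subring. For a residually transcendental fraction $p/q$, this
prevents $qc-p$ from dividing a power of $q$, which is impossible in
dimension one. Section~\ref{sec:literature} compares the results with
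earlier work and records what is left open.

\section{The construction}\label{sec:construction}

For a local ring $(R,\mm)$ and a finite list $\mathbf X$ of indeterminates,
possibly empty, put $R(\mathbf X)=R[\mathbf X]_{\mm R[\mathbf X]}$.
We use the Auslander--Buchsbaum bound \cite[Theorem~2.4]{AB}: for any
module $M$ over a Noetherian ring $T$,
\begin{equation}\label{eq:AB}
 \fd_TM<\infty\quad\Longrightarrow\quad\fd_TM\leq\dim T.
\end{equation}

\subsection{Towers}
A \emph{tower} is a chain $T_0\subseteq T_1\subseteq\cdots$ of Noetherian
local domains, each dominating the one before, together with a nonzero
nonunit $u\in T_0$, such that:
\begin{enumerate}
\item[(T1)] $T_{j+1}$ has finite flat dimension over $T_j$;
\item[(T2)] for each $n\geq1$ there are infinitely many $j$ for which
 $T_j\to T_{j+1}/u^nT_{j+1}$ factors through a flat local map
 $\Lambda\to T_{j+1}/u^nT_{j+1}$, with $\Lambda$ an Artinian Gorenstein
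 local ring;
\item[(T3)] the local domain $R=\bigcup_jT_j$ has dimension one.
\end{enumerate}
The next lemma supplies (T1) and (T2).

\begin{lemma}\label{lem:step}
Let $(T,\nn)$ be a Gorenstein local domain with system of parameters
$a,b_1,\ldots,b_r$, and put $w_i=b_i/a$. Then
\[
 T^+:=T[w_1,\ldots,w_r]_{(\nn,w_1,\ldots,w_r)}
 \cong T[\mathbf W]_{(\nn,\mathbf W)}/(aW_1-b_1,\ldots,aW_r-b_r)
\]
is a Gorenstein local domain of dimension $r+1$, and $\fd_TT^+<\infty$.
If $u\in\nn$ and $a\in u^nT$, then $T^+/u^nT^+$ is a localization of
$\Lambda[\mathbf W]$, where $\Lambda=T/(u^n,b_1,\ldots,b_r)$ is Artinian
Gorenstein.
\end{lemma}
\begin{proof}
The elements $aW_i-b_i$, together with $a,W_1,\ldots,W_r$, form a system of
parameters of the Gorenstein ring $T[\mathbf W]_{(\nn,\mathbf W)}$. So the
displayed quotient is Gorenstein of dimension $r+1$, the element $a$ is
regular on it, and the Koszul complex is a finite $T$-flat resolution of it.
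The kernel of $T[\mathbf W]/(aW_i-b_i)_i\to T[w_1,\ldots,w_r]$ is $a$-power
torsion, so it vanishes at $(\nn,\mathbf W)$. This gives the isomorphism.
If $a\in u^nT$, then $u^n,b_1,\ldots,b_r$ is a system of parameters, and
$aW_i-b_i\equiv-b_i$ modulo $u^n$.
\end{proof}

\begin{lemma}\label{lem:artinian}
Let $R$ be the union of a tower and let $n\geq1$. Every finite subset of
$R/u^nR$ lies in an Artinian Gorenstein local subring over which $R/u^nR$
is flat. Consequently $(R/u^nR)[\mathbf X]$ is coherent, and
\begin{equation}\label{eq:annann}
 \Ann\Ann J=J\quad\text{for every finitely generated ideal $J$ of }
 (R/u^nR)(\mathbf X).
\end{equation}
\end{lemma}
\begin{proof}
Let $i\geq j$ and $0\ne y\in T_j$. By (T1), $T_i$ has a finite flat
resolution over $T_j$. It stays exact modulo $y$, because $y$ is regular on
both rings. Hence
\begin{equation}\label{eq:fd}
 \fd_{T_j/yT_j}(T_i/yT_i)<\infty.
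\end{equation}
Choose $j$ and $\Lambda$ as in (T2), with $j$ so large that the given
subset comes from $T_j$. For $i>j$, the ring $T_i/u^nT_i$ has finite flat
dimension over $T_{j+1}/u^nT_{j+1}$, hence over $\Lambda$. It is therefore
$\Lambda$-flat by \eqref{eq:AB}. So is the direct limit $R/u^nR$, and the
flat local map $\Lambda\to R/u^nR$ is injective.

A finite row over $(R/u^nR)[\mathbf X]$ is thus defined over a Noetherian
ring $\Lambda[\mathbf X]$, and by flatness its relations are generated by
those over $\Lambda[\mathbf X]$. Similarly, $J$ is extended from some
$\Lambda(\mathbf X)$. This ring is Artinian Gorenstein, so each of its
ideals is its own double annihilator. Annihilators of finitely generated
ideals commute with flat extension, which gives \eqref{eq:annann}.
\end{proof}

\begin{proposition}\label{prop:tower}
If $R$ is the union of a tower, then $R$ and $R[X]$ are coherent. If
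moreover $\dim T_j\leq2$ for all $j$, then $R$ is stably coherent.
\end{proposition}
\begin{proof}
By (T3), the field $F=\Frac R$ equals $R[1/y]$ for every nonzero nonunit
$y$ of $R$.

Put $S=R[X]$, and let $H\subseteq S^r$ be the relation module of a row.
Since $S[1/u]=F[X]$ is a principal ideal domain, $H[1/u]$ is a direct
summand of $F[X]^r$. Clearing denominators in a projection onto it gives
$n\geq1$ and a linear map $\rho:S^r\to H$ that is multiplication by $u^n$
on $H$. Coherence of $S/u^nS$ shows that
\[
 M=\{s\in S^r:\rho(s)\in u^nS^r\}
\]
is finitely generated. The map $u^{-n}\rho:M\to H$ is the identity on
$H\subseteq M$, so $H$ is finitely generated. Thus $S$ is coherent, and so
is $R=S/XS$.

Now assume $\dim T_j\leq2$ for all $j$, and put $S=R[\mathbf X]$. It
suffices to show that every finitely presented $S$-module has a resolution
by finite free modules. Such a module is $N\otimes_TR$ for some
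$(T,\nn)=T_j$ and some finite $T[\mathbf X]$-module $N$. Let $N_0$ be the
$\nn$-power torsion of $N$, and put $N_1=N/N_0$. None of the finitely many
associated primes of $N_1$ over $T[\mathbf X]$ contains $\nn$, so some
nonzero $y\in\nn$ is regular on $N_1$.

By \eqref{eq:fd} and \eqref{eq:AB}, each $T_i/yT_i$ with $i\geq j$ has flat
dimension at most one over $T/yT$, and hence so has $R/yR$. For $l\geq1$
this gives
\[
 \Tor_{l+1}^T(N_1/yN_1,R)=\Tor_{l+1}^{T/yT}(N_1/yN_1,R/yR)=0.
\]
Therefore $y$ acts injectively on $\Tor_l^T(N_1,R)$. This module is
$y$-power torsion, since $R[1/y]=F$ is $T$-flat, so it is zero. It follows
that
\[
 0\longrightarrow N_0\otimes_TR\longrightarrow N\otimes_TR
  \longrightarrow N_1\otimes_TR\longrightarrow0
\]
is exact, and that a resolution of $N_1$ by finite free
$T[\mathbf X]$-modules induces one of $N_1\otimes_TR$ by finite free
$S$-modules.

Some $u^n$ kills $N_0$, so $N_0\otimes_TR$ is finitely presented over the
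coherent ring $S/u^nS$. It has a resolution by finite free
$S/u^nS$-modules. Since $S/u^nS$ is resolved by $S\xrightarrow{u^n}S$, it
also has one by finite free $S$-modules. The horseshoe lemma finishes the
proof.
\end{proof}

\subsection{Overrings of a regular local ring}
We first find a discrete valuation to guide the choice of parameters.

\begin{lemma}\label{lem:divisor}
Let $A$ be a two-dimensional Noetherian local domain with residue field
$k$. Let $D$ be a normal local overring that dominates $A$ and is not a
valuation ring. Then $D/\mm_D$ is algebraic over $k$, and $D$ is dominated
by a discrete valuation overring $V$ whose residue field has transcendence
degree one over $k$.
\end{lemma}
\begin{proof}
Choose $z\in\Frac D$ with $z,z^{-1}\notin D$. Since $D$ is normal and local,
no polynomial over $D$ with a unit coefficient vanishes at $z$
\cite[Theorem~67]{Kaplansky}. So $D[z]/\mm_DD[z]$ is a polynomial ring over
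$D/\mm_D$. Let $V$ be a valuation overring dominating $D[z]_{\mm_DD[z]}$.
Its residue field is transcendental over $D/\mm_D$. By
\cite[Theorem~1]{Abhyankar}, a valuation overring dominating $A$ has
residual transcendence degree at most one over $k$, and is a DVR in case of
equality.
\end{proof}

Fix $A$ and $D$ as in Theorem~\ref{thm:main}. Let $k$ be the residue field
and $F$ the fraction field of $A$. The localizations of $A$ at nonmaximal
primes are valuation rings, so $D$ contains none of them and therefore
dominates $A$. Fix $V$ as in Lemma~\ref{lem:divisor}, with valuation $\nu$.
Besides the dimension formula, we use three classical facts.
\begin{enumerate}
\item[(F1)] A ring between $A$ and $F$ that is essentially of finite type
 over $A$ has module-finite integral closure
 (Rees; see \cite[Theorem~9.2.2]{SH}).
\item[(F2)] If such a ring is normal, local and two-dimensional, its divisor
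 class group is finite \cite[Propositions~1.2 and~17.1]{Lipman}.
\item[(F3)] Some $\mm_A$-primary ideal has $V$ as its only Rees valuation
 ring (Zariski; see \cite[Appendix~5]{ZS} and \cite{Gohner}).
\end{enumerate}

Say that $\zeta\in F$ is \emph{generic} at a valuation ring $U$ dominating
$A$ if $\zeta\in U$ and its residue is transcendental over $k$. A
\emph{model} is a two-dimensional Gorenstein local ring $T\supseteq A$,
essentially of finite type over $A$ and dominated by $D$, that has a system
of parameters $p,q$ such that
\begin{equation}\label{eq:model}
 \text{$V$ is the only valuation ring of $F$ dominating $T$ at which
 $p/q$ is generic.}
\end{equation}
The valuation rings dominating $T$ at which $p/q$ is generic are the Rees
valuation rings of $(p,q)$. In particular, for any system of parameters
there is at least one. A power of the ideal in (F3) has a two-generated
reduction, so $A$ is a model.

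\begin{lemma}\label{lem:surface}
Let $(T,\nn)$ be a model, let $E\subseteq D$ be finite, and let
$0\ne c\in\nn$. There is a system of parameters $a,b$ of $T$ with $a\in cT$
such that $T^+=T[b/a]_{(\nn,b/a)}$ is a model and $(T^+)'$ is a local ring
that contains $E$ and is dominated by $D$.
\end{lemma}
\begin{proof}
By (F1) we may replace $c$ by a multiple with $cT'\subseteq T$. Since
$\dim D=1$, some $\nn^e$ lies in $cD$. Enlarge $E$ so that
$\nn^e\subseteq cT[E]$. Put $C=T[E]'$ and $B=C_{C\cap\mm_D}$. Then $B$ is
normal, and it has dimension two by the dimension formula. We shall arrange
that $(T^+)'=B$. Take $p,q$ as in \eqref{eq:model} and put $\zeta=p/q$.

\smallskip\noindent\emph{Step 1: choice of a curve.}
By \eqref{eq:model}, $T[\zeta]/\nn T[\zeta]$ is a polynomial ring over
$T/\nn$, and $V$ is the integral closure of $T[\zeta]_{\nn T[\zeta]}$.
Choose generators $f_i$ of the $T$-algebra $C$, generators $y_i$ of the
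maximal ideal $C\cap\mm_D$, and $s\geq1$ with all $y_i^s/q\in V$. The
finitely many elements $f_i$ and $y_i^s/q$ are integral over
$T[\zeta,1/\gamma]$ for some $\gamma\in T[\zeta]\setminus\nn T[\zeta]$.
Choose a monic $h\in T[X]$ whose reduction modulo $\nn$ is irreducible and
does not divide the reduction of $\gamma$. Then $\hh=(\nn,h(\zeta))$ is a
maximal ideal of $T[\zeta]$ not containing $\gamma$. A valuation ring with
center $\hh$ contains all $f_i$ and $y_i^s/q$. Therefore
\begin{equation}\label{eq:center}
 \text{every valuation ring of $F$ with center $\hh$ on $T[\zeta]$
 dominates $B$.}
\end{equation}
Put $b_0=q^{\deg h}h(\zeta)\in\nn$. Since $b_0\equiv p^{\deg h}$ modulo
$qT$, the pair $b_0,q$ is a system of parameters.

Let $\XX$ be the normalization of the closure of $\Spec T[E]$ in
$\mathbb P^{|E|}_T$. It is two-dimensional, proper and birational over $T$,
and has a point $x$ with $\OO_{\XX,x}=B$. Call a prime divisor of $\XX$
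\emph{horizontal} if it is not contained in the fiber over $\nn$. These
divisors correspond to the height-one primes of $T'=H^0(\XX,\OO_\XX)$.
Let $Z\ne0$ be the horizontal part of the divisor of $b_0$, and let $\Gamma$
be the union of the horizontal prime divisors along which $c$ vanishes.
Since $\nn^e\subseteq cB$, we have $x\notin\Gamma$.

We claim that $x$ is the only closed point of $Z$. Let $y$ be a closed point
of a component $P$ of $Z$; it lies over $\nn$. Composing $\OO_{\XX,P}$ with
a valuation ring of its residue field gives a valuation ring
$U\subseteq\OO_{\XX,P}$ of $F$ centered at $y$. As $q$ is a unit along $P$,
the function $\zeta$ is regular along $P$ and $h(\zeta)$ vanishes there.
Since $h$ is monic, it follows that $\zeta\in U$ and $h(\zeta)\in\mm_U$.
So $U$ dominates $B$ by \eqref{eq:center}, and $y=x$.

Thus $Z$ is supported in $\Spec B$ and is disjoint from $\Gamma$. By (F2),
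some positive multiple $\Delta=tZ$ is an effective Cartier divisor on $\XX$.
The scheme $\Delta$ has one closed point, so it is the spectrum of a local
ring.

\smallskip\noindent\emph{Step 2: choice of the parameters.}
Let $\II$ be the ideal sheaf of $\Gamma$. For $N\geq1$ there are exact
sequences
\[
 0\longrightarrow\II((N-1)\Delta)\longrightarrow\II(N\Delta)
  \longrightarrow\OO_\Delta(N\Delta)\longrightarrow0.
\]
Since $\Delta$ is affine, the maps
$H^1(\XX,\II((N-1)\Delta))\to H^1(\XX,\II(N\Delta))$ are onto. These are
finite $T$-modules, so the maps are bijective for large $N$. For such an
$N$, a generator of $\OO_\Delta(N\Delta)$ lifts to
$g\in H^0(\XX,\II(N\Delta))\subseteq F$. Then $g$ is regular outside $Z$ and
vanishes on $\Gamma$, and $1/g$ is a local equation for $N\Delta$ at $x$.

Put $b=b_0^{tN}$ and $a=bg$. The function $a$ has no poles on $\XX$, so
$a\in T'$. It lies in every minimal prime of $cT'$, so a power of it lies in
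$c^2T'\subseteq cT$. Raising $a,b,g$ to a common power, we may assume
$a\in cT$. Every height-one prime of $T$ containing $b$ lies under a
component of $Z$, and $a$ is a unit along each such component. Hence $a,b$
is a system of parameters.

Since $w=b/a=1/g\in\mm_B$, the ring $B$ dominates $T^+$. A valuation ring
of $F$ dominating $T^+$ does not contain $g$. Its center on $\XX$ is
therefore a point of $Z$ over $\nn$, and the only such point is $x$.
So all these valuation rings dominate $B$. Their intersection is $(T^+)'$,
whence $(T^+)'=B$.

\smallskip\noindent\emph{Step 3: $T^+$ is a model.}
By Lemma~\ref{lem:step}, $T^+$ is two-dimensional and Gorenstein, and
$T^+/(w,q)=T/(b,q)$ is Artinian. We verify \eqref{eq:model} for the
parameters $w^{\nu(q)},q^{\nu(w)}$. Their quotient
$\xi=w^{\nu(q)}/q^{\nu(w)}$ satisfies $\nu(\xi)=0$. It is generic at some
valuation ring dominating $T^+$, so it suffices to rule out such a ring
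$U\ne V$. By Step~2, $U$ dominates $B$.

Let $\YY$ be the normalization of the closure of the graph of $\zeta$ in
$\mathbb P^1_B$. It is finite over $\mathbb P^1_B$. By the dimension
formula, a prime divisor in the closed fiber of $\YY$ maps onto the closed
fiber of $\mathbb P^1_B$. Then $\zeta$ is generic at its local ring, which
must be $V$. So the local ring of any other prime divisor of $\YY$ is the
localization of $B$ at a height-one prime.

As $\zeta$ is not generic at $U$, the center $y$ of $U$ on $\YY$ has residue
field algebraic over $k$. Hence neither $\xi$ nor $\xi^{-1}$ lies in
$\OO_{\YY,y}$. By normality, $y$ lies on a prime divisor $P_0$ along which
$\xi$ has a zero, and on one $P_\infty$ along which it has a pole. Since
$\nu(\xi)=0$, both come from height-one primes of $B$.

Now $w$ vanishes along $P_0$, so $P_0$ has the same local ring as a
component of $Z$, and $h(\zeta)$ vanishes along it. If $\zeta^{-1}$ were in
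the maximal ideal of $\OO_{\YY,y}$, then $h(\zeta)/\zeta^{\deg h}$ would be
a unit at $y$ vanishing along $P_0$. Thus $\zeta\in\OO_{\YY,y}$, and
$\OO_{\YY,y}$ has center $\hh$ on $T[\zeta]$.

Next, $q$ vanishes along $P_\infty$, and hence so does $p=q\zeta$. So the
local ring $U_\infty$ of $P_\infty$ dominates $T$. Since $U_\infty\ne V$,
its center on $T[\zeta]$ strictly contains $\nn T[\zeta]$ and is therefore
maximal. This center is contained in $\hh$, so it equals $\hh$. By
\eqref{eq:center}, $U_\infty$ dominates $B$. This is a contradiction,
because its center on $B$ has height one.
\end{proof}

\begin{proposition}\label{prop:surface}
If $k$ is countable, there is a tower of models whose union $R$ has $R'=D$.
\end{proposition}
\begin{proof}
Write $f\in D\setminus A$ as $r/s$ with $r,s$ coprime in the factorial ring
$A$. Both are nonunits, because $D$ dominates $A$. So $I=(r,s)$ is
$\mm_A$-primary, and $ID=sD$. The rings $A/\mm_A^e$ are countable and
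Noetherian, so only countably many ideals $I$ arise. For each, select one
fraction $f_I=r_I/s_I$ giving rise to it. For any other such fraction
$f=r/s$, both $r/s_I$ and $s/s_I$ lie in $A[f_I]$, and $s/s_I$ is a unit of
$D$. Hence a local ring that is dominated by $D$ and contains $A$ and every
$f_I$ must equal $D$.

List the $f_I$ as $f_0,f_1,\ldots$, and fix $0\ne u\in\mm_A$. Start with
$T_0=A$, and obtain $T_{j+1}$ from $T_j$ by Lemma~\ref{lem:surface} with
$E=\{f_j\}$ and $c=u^{j+1}$. Then $R'=\bigcup_jT_j'$ is local, is dominated
by $D$, and contains every $f_j$. So $R'=D$, which gives (T3).
Lemma~\ref{lem:step} gives (T1) and (T2).
\end{proof}

\subsection{Graded towers}
For the domains of Theorem~\ref{thm:graded}, homogeneous parameters take the
place of the geometric argument.

\begin{proposition}\label{prop:graded}
Let $K,L,d,D$ be as in Theorem~\ref{thm:graded}, with $K$ countable. There
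is a tower of $K$-algebras of dimension at most $d+1$ whose union $R$ has
$R'=D$.
\end{proposition}
\begin{proof}
Grade $\Omega=K+YL[Y]$ by degree in $Y$. Call a finitely generated graded
$K$-subalgebra $G\subseteq\Omega$ \emph{admissible} if $Y\in G$ and its
localization at the irrelevant ideal $G_+$ is Gorenstein. Then
$\Frac G=L_G(Y)$, where $L_G\subseteq L$ is the field of homogeneous
fractions of degree zero. In particular $\dim G\leq d+1$. Given
$z\in L^\times$ and $n\geq1$, we enlarge $G$ twice.

The first enlargement puts $z$ into $L_G$. If $z$ is transcendental over
$L_G$, pass to the polynomial ring $G[zY]$. Otherwise the minimal polynomial
$W^e+\sum_ic_iW^{e-i}$ of $z$ over $L_G$ stays irreducible over $L_G(Y)$.
Choose a homogeneous $0\ne s\in G_+$ with all $sc_i\in G$, and pass to
\[
 G[sz]\cong G[W]\big/\bigl(W^e+\textstyle\sum_is^ic_iW^{e-i}\bigr).
\]
In both cases the new ring is admissible and free over $G$.

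The second enlargement makes $zY$ integral. Now $z\in L_G$, so $zY=r/s$ with
$r,s\in G$ homogeneous and $s\in Y^nG$. Put $\delta=\deg s$; then
$\deg r=\delta+1$. Extend $s$ to a homogeneous system of parameters
$s,b_1,\ldots,b_l$. After taking powers, all $b_i$ have degree $N(\delta+1)$
for one $N\geq1$. Then $w_i=b_i/s^N$ has degree $N$, and
$G^+=G[w_1,\ldots,w_l]$ is admissible by Lemma~\ref{lem:step} with $a=s^N$.
Since $G$ is finite over $K[s,b_1,\ldots,b_l]$, there is an equation
\[
 r^e+c_1r^{e-1}+\cdots+c_e=0,\qquad
 c_i\in K[s,b_1,\ldots,b_l]\text{ homogeneous of degree }i(\delta+1).
\]
A monomial $s^\alpha b^\beta=s^{\alpha+N|\beta|}w^\beta$ occurring in $c_i$
satisfies $\alpha\delta+N|\beta|(\delta+1)=i(\delta+1)$, so
$\alpha+N|\beta|\geq i$. Thus $c_i\in s^iG^+$, and division by $s^e$ shows
that $zY$ is integral over $G^+$.

List the countable set $L^\times$ as $z_1,z_2,\ldots$. Starting from $K[Y]$,
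perform both enlargements for $(z,n)=(z_1,1),(z_2,2),\ldots$ in turn, and
localize each stage at its irrelevant ideal. With $u=Y$, conditions (T1) and
(T2) hold by freeness and Lemma~\ref{lem:step}.

The union $G_\infty$ of the graded rings has fraction field $L(Y)$. The
elements $zY$ generate $\Omega$ over $K$, so $\Omega$ is integral over
$G_\infty$. Since $(zY)^2\in Y\Omega$, the only prime of $\Omega$ containing
$Y$ is $YL[Y]$. Hence $\Omega\otimes_{G_\infty}R=\Omega_{YL[Y]}=D$, and $D$
is integral over $R$. Finally, $D$ is one-dimensional, and it is normal
because $K$ is algebraically closed in $L$. So $R'=D$ and (T3) holds.
\end{proof}

\section{The obstructions to coherence}\label{sec:obstruction}

The first obstruction applies to every coherent domain, however it is
constructed.

\begin{proposition}\label{prop:uncountable}
Let $(R,\mm)$ be a one-dimensional coherent local domain with uncountable
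residue field. If a discrete valuation overring $V$ dominates $R$, then
$V/\mm_V$ is algebraic over $R/\mm$.
\end{proposition}
\begin{proof}
Suppose that $z\in V$ has residue transcendental over $R/\mm$, and write
$z=p/q$ with $0\ne p,q\in\mm$. Closing up countably many times, we find a
countable subring $R_0\subseteq R$ containing $p,q$ with two properties:
\begin{itemize}
\item an element of $R_0$ that is a unit in $R$ is a unit in $R_0$;
\item the relations over $R$ on any finite row from $R_0$ are generated by
      vectors with entries in $R_0$.
\end{itemize}
The second property uses coherence. Then $R_0$ is local, with maximal ideal
$\mm_0=\mm\cap R_0$ and countable residue field $k_0$. The equational
criterion shows that $R$ is flat over $R_0$.

Choose $c\in R$ with residue transcendental over $k_0$, and put $S=R_0(X)$.
There are local $R_0$-algebra maps
\[
 S\to R,\quad X\mapsto c,\qquad\text{and}\qquad S\to V,\quad X\mapsto z.
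\]
The ring $S/\mm_0S=k_0(X)$ is a field, and flat base change gives
\[
 \Tor_1^S(S/\mm_0S,R)=\Tor_1^{R_0}(k_0,R)=0.
\]
By the local criterion \cite[Tag~051C]{Stacks}, $R/\mm_0^NR$ is flat over
$S/\mm_0^NS$ for every $N\geq1$. It is faithfully flat because the map is
local.

We have $qc-p\ne0$, since $z\notin R$. As $R$ is local of dimension one,
$q^n\in(qc-p)R$ for some $n$. Faithful flatness now yields
\[
 q^n\in(qX-p)S+\mm_0^NS\qquad\text{for all }N\geq1.
\]
The map $S\to V$ kills $qX-p$. Hence $q^n\in\bigcap_N\mm_V^N=0$, a
contradiction.
\end{proof}

The second obstruction shows that Proposition~\ref{prop:tower} needs its
dimension bound.

\begin{proposition}\label{prop:variables}
Let $(R,\mm)$ be the union of a tower, and let $V$ be a valuation overring
dominating $R$. Let $z_1,\ldots,z_m\in V$ have residues algebraically
independent over $R/\mm$.
\begin{enumerate}
\item If $m=1$, the kernel of $R[X_1]\to R[z_1]$ is not finitely generated.
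\item If $m=2$, the ring $R[X_1,X_2]$ is not coherent.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $z_i=p_i/q_i$ with $p_i,q_i\in R$. Put $F=\Frac R$,
$f_i=q_iX_i-p_i$, $S=R(X_1,\ldots,X_m)$, and
\[
 M=\{h\in S[1/u]:hf_i\in S\text{ for all }i\}.
\]
Suppose that $M$ is finitely generated, so that $u^nM\subseteq S$ for some
$n$. If $g\in S$ and all $gf_i$ lie in $u^{n+1}S$, then $g/u^{n+1}\in M$,
so $g\in uS$. Thus $u^n$ lies in the double annihilator of
$(f_1,\ldots,f_m)$ in $S/u^{n+1}S$. By \eqref{eq:annann},
\[
 u^n\in(f_1,\ldots,f_m,u^{n+1})S.
\]
Algebraic independence gives a map $S\to V$ with $X_i\mapsto z_i$. It kills
each $f_i$, so $u^n\in u^{n+1}V$, which is false. Hence $M$ is not finitely
generated.

For $m=1$ the kernel is $f_1F[X_1]\cap R[X_1]$, and its extension to $S$ is
$f_1M$. For $m=2$, the elements $f_1,f_2$ are coprime in $S[1/u]$, a
localization of $F[X_1,X_2]$. Therefore $f_1S\cap f_2S=f_1f_2M$ is not
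finitely generated. So the localization $S$ of $R[X_1,X_2]$ is not coherent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:surface} and~\ref{prop:tower} give
(3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is immediate. Assume (1).
By integrality, $R$ is local of dimension one, $D$ dominates $R$, and
$D/\mm_D$ is algebraic over $R/\mm$. The DVR of Lemma~\ref{lem:divisor}
dominates $R$ and has residue field transcendental over $R/\mm$. So $R/\mm$
is countable by Proposition~\ref{prop:uncountable}. Then $D/\mm_D$ is
countable, and so is its subfield $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Put $V=L[Y]_{(Y)}$. If $D=R'$ with $R$ coherent, then $R$ is local of
dimension one and $K$ is algebraic over $R/\mm$. Since $L$ is transcendental
over $K$, Proposition~\ref{prop:uncountable} shows that $R/\mm$, and hence
$K$, is countable.

Conversely, let $K$ be countable and take $R$ from
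Proposition~\ref{prop:graded}. Proposition~\ref{prop:tower} gives (1) and
(2), and Proposition~\ref{prop:variables}, applied to $V$, gives (3) and
(4). A valuation overring of $R$ contains $K$, so its dimension is at most
$\trdeg_KL(Y)=d+1$. Composing $V$ with a valuation of $L/K$ of rank $d$
attains this bound.
\end{proof}

\section{Earlier examples and the remaining cases}\label{sec:literature}

\subsection{Comparison of the counterexamples}
Table~\ref{tab:examples} places the new rings beside the earlier ones.
All the rings listed are local domains.

\begin{table}[ht]
\small
\caption{Counterexamples to the conjectures of Glaz--Vasconcelos.}
\label{tab:examples}
\begin{tabular}{@{}lc>{\raggedright\arraybackslash}p{0.42\textwidth}l@{}}
\toprule
Source & $\dim R$ & Coherence established & Refutes\\
\midrule
\cite[Thm.~1.1]{TVN} & $1$ & $R$ coherent & \eqref{eq:question}\\
\cite[Thm.~1.1]{KimP} & $4$ & $R[X]$ coherent, $R[X_1,X_2]$ not
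   & $\mathrm C_1$\\
\cite[Thm.~1.2]{KimP} & $2$ & $R$ stably coherent & $\mathrm C_2$\\
\addlinespace
Theorem~\ref{thm:main} & $1$ & $R$ stably coherent
   & \eqref{eq:question}, $\mathrm C_2$\\
Theorem~\ref{thm:graded}, $d\geq2$ & $1$
   & $R[X]$ coherent, $R[X_1,X_2]$ not
   & \eqref{eq:question}, $\mathrm C_1$\\
\bottomrule
\end{tabular}
\end{table}

The closest method is that of Kim \cite[\S3]{KimP}. He proves stable
coherence for the union of the nonflat hypersurface extensions
$xu_{i+1}=u_i^2+z^2v_{i+1}$ by showing that the relevant torsion in a matrix
cokernel disappears at a finite stage. His counterexample to $\mathrm C_1$
is a pullback built on a localization of that union. Unlike ours, it is a
GCD domain and can contain any given field. Here the torsion is handled by
the Artinian subrings of Lemma~\ref{lem:artinian}, and the equations vary so
as to produce a given integral closure. Tran \cite{Tran} prescribes a
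non-Pr\"ufer integral closure by means of a derivation; that example is
two-dimensional and concerns divisoriality. The normal local overrings of a
two-dimensional regular local ring are described through connected sets of
valuations in \cite{HLOT}. The cohomological argument in Step~2 of
Lemma~\ref{lem:surface} is a standard way to contract curves; compare
\cite[\S6.7]{BLR}.

Our rings also have the property that Kim \cite{KimG} proved for the ring of
\cite{TVN}. A nonzero finitely generated ideal $I$ of the union $R$ of a
tower contains some $u^n$, and \eqref{eq:annann} gives
\[
 I=(u^nR:(u^nR:I))=(R:(R:I)).
\]
So $I$ is divisorial, and $R$ is a Gorenstein Pr\"ufer domain.

\subsection{Positive cases and open questions}
The transcendence degrees of $\QQ(x)$ and $\mathbb F_p(x,y)$ cannot be
lowered. Every valuation on an algebraic extension of $\QQ$ or
$\mathbb F_p(x)$ has rank at most one, so the subrings of such a field have
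Pr\"ufer integral closure.

Proposition~\ref{prop:uncountable} adds a criterion to those collected in
\cite[\S4]{TVN}: the implication \eqref{eq:question} holds for local
overrings $R$ that dominate a two-dimensional Noetherian local domain with
uncountable residue field. Otherwise some localization of $R'$ at a maximal
ideal would not be a valuation ring, and Lemma~\ref{lem:divisor} would
supply a DVR that the proposition forbids. For example,
\eqref{eq:question} is true for local rings birationally dominating
$\mathbb C[x,y]_{(x,y)}$, and false for those birationally dominating
$\overline{\QQ}[x,y]_{(x,y)}$.

Two questions are not settled here. The first is whether \emph{every}
countable one-dimensional normal local domain is the integral closure of a
coherent domain. Our proofs rely either on (F2) and (F3) or on a grading.
The second is whether a one-dimensional stably coherent domain can have
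valuative dimension greater than two. The rings of
Theorem~\ref{thm:graded} with $d\geq2$ lose coherence at the second
variable.

\end{document}
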